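\documentclass{amsart}
\usepackage{amssymb, enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{tr\,deg}
\newcommand{\Car}{\mathrm{C}}
\newcommand{\fr}{\mathrm{F}}
\newcommand{\ver}{\mathrm{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
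\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}
\newcommand{\mmu}{\boldsymbol{\mu}}

\begin{document}

\title[On the classification of almost special group schemes]{On the classification\\ of almost special group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The essential dimension of a group scheme $G$ is at least $\dim\Lie G-\dim G$, and $G$ is called almost special when this bound is attained. We classify the almost special trigonalizable group schemes when the characteristic is large with respect to $d=\dim\Lie G$: they are those that have a generically free triangular action on $\Aff^d$. In the commutative case, they are those that embed in a smooth connected commutative affine group with the same Lie algebra. The proof rests on an equivariant L\"uroth theorem valid in every dimension. We deduce the essential dimension of several families of finite group schemes.
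\end{abstract}

\maketitle

\section{Introduction}

Essential dimension counts the parameters that are needed to write down the torsors under a group. It was defined for finite groups by Buhler and Reichstein (\cite{BR}), and Merkurjev's functorial formulation (\cite{BF}) applies to every group scheme of finite type over a field. For unipotent groups in characteristic $p$ very few lower bounds are available. Ledet (\cite{Le}) conjectured that $\ZZ/p^n\ZZ$ has essential dimension $n$, but by a theorem of Reichstein and Vistoli (\cite{RV}) no method that is insensitive to extensions of degree prime to $p$ can give more than $1$.

The study of non-smooth group schemes was started by Tossici and Vistoli, who proved in \cite[Theorem~1.2]{TV} that
\begin{equation}\label{eq:TV}
\ed_k G\ge \dim_k\Lie G-\dim G .
\end{equation}
They called an affine group scheme \emph{almost special} if equality holds. They showed that this happens for trigonalizable group schemes of height one, and for infinitesimal subgroups of a special group that have the same Lie algebra as the ambient group. They asked whether it happens for all connected trigonalizable group schemes, and singled out the kernels of $\fr^m+\ver^r$ on truncated Witt vectors as a test. Fakhruddin (\cite{Fa}) answered in the negative. Using L\"uroth's theorem, he proved that over an algebraically closed field the only infinitesimal group schemes of essential dimension one are $\aalpha_{p^m}$ and $\mmu_{p^m}$. This leaves the problem of deciding which group schemes are almost special when the Lie algebra has dimension greater than one. A conjecture of Tossici (\cite[Conjecture~1.4]{To}) predicts a necessary condition in the finite commutative unipotent case. Here we solve the problem for trigonalizable group schemes with Lie algebra of any given dimension, in all but finitely many characteristics.

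Throughout the paper $k$ is an algebraically closed field of characteristic $p>0$. Group schemes are affine and of finite type over $k$, and varieties are integral. We write $\fr$ for the Frobenius, $\ver$ for the Verschiebung, ${}_{\fr}G$ for the kernel of $\fr$ on $G$, and $\W_n$ for the group of Witt vectors of length $n$. Torsors are taken in the fppf topology. An action on a variety is \emph{generically free} if some dense invariant open subset is a torsor over another variety.

\begin{definition}
The \emph{essential dimension} $\ed_kG$ is the least integer $n$ such that every $G$-torsor over every extension of $k$ descends to a subfield of transcendence degree at most $n$ over $k$.
\end{definition}

A group scheme is \emph{trigonalizable} if it is an extension of a diagonalizable group scheme by a unipotent one; equivalently, each of its finite-dimensional representations has a complete invariant flag (\cite[IV, \S2]{DG}). Commutative group schemes are trigonalizable.

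\begin{definition}
An action of $G$ on $\Aff^n$ is \emph{triangular} if it is given by formulas
\[
x_i\longmapsto \chi_i\otimes x_i+c_i,\qquad i=1,\dots,n,
\]
where $\chi_i$ is a character of $G$ and $c_i\in k[G]\otimes k[x_1,\dots,x_{i-1}]$.
\end{definition}

Our main result is the following. The group scheme is not assumed to be finite or connected.

\begin{theorem}\label{thm:main}
Let $G$ be a trigonalizable group scheme, set $d=\dim_k\Lie G$, and assume that $p>2^{24d^2}$. The following are equivalent.
\begin{enumerate}[\upshape (a)]
\item $G$ is almost special.
\item $G$ has a generically free triangular action on $\Aff^d$.
\item $G$ is a subgroup scheme of a smooth connected solvable group $S$, and acts generically freely on a homogeneous space $S/H$ of dimension $d$.
\end{enumerate}
If $G$ is commutative, they are also equivalent to the following.
\begin{enumerate}[\upshape (a)]
\setcounter{enumi}{3}
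\item $G$ is a subgroup scheme of a smooth connected commutative group of dimension $d$.
\end{enumerate}
Each of \textup{(b)}, \textup{(c)} and \textup{(d)} implies \textup{(a)} in every characteristic.
\end{theorem}

So, in this range, the embedding method of \cite{TV} produces all the commutative examples, and it produces all the trigonalizable ones once groups are replaced by homogeneous spaces. Since essential dimension does not increase under extension of the base field (\cite[Proposition~1.5]{BF}), the resulting lower bounds hold over any field.

The substance of the theorem is the implication from (a) to (b). It comes from a description of all the compressions that realize the bound \eqref{eq:TV}.

\begin{theorem}\label{thm:luroth}
Let a trigonalizable group scheme $G$ act linearly on a projective space $\PP$, and let $\PP\dashrightarrow X$ be a dominant equivariant rational map to a $G$-variety of dimension $n$. Assume that $\Lie G$ spans the tangent space of $X$ at a general point, and that $p>2^{24n^2}$. Then $X$ is equivariantly birational to $\Aff^n$ with a triangular action. In particular, $X$ is rational.
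\end{theorem}

When $G$ is smooth, $X$ has a dense orbit, and its rationality is a classical result of Rosenlicht. When $G$ is infinitesimal, the action alone puts no restriction on $X$. Indeed Gouthier (\cite{Go}) has shown that an infinitesimal commutative unipotent $G$ acts rationally and generically freely on every variety of dimension $\dim_k\Lie G$.

The proof starts from an invariant linear system that generates the function field of $X$ and has least degree on $\PP$. Its adjoint system has smaller degree, so it cannot generate the function field. This is the idea of termination of adjunction in Castelnuovo's rationality criterion. We produce adjoint sections with the Cartier operator, as Musta\c{t}\u{a} and Schwede do in \cite{MS}, and Lemma~\ref{lem:closure} is in the spirit of the proof of the Brian\c{c}on--Skoda theorem by Hochster and Huneke (\cite{HH}). The vector fields are used to turn linear relations over $p$-th powers into functions that are themselves $p$-th powers. The outcome is an invariant fibration whose fibers have bounded degree. We use neither resolution of singularities nor the minimal model program.

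We have not tried to optimize the bound on $p$, and we do not decide what happens below it. Nor do we settle the conjectures of Ledet and Tossici. A compression of dimension larger than $\dim_k\Lie G$ can be inseparable, and our argument does not apply to it.

Theorem~\ref{thm:luroth} is proved in the second section, and Theorem~\ref{thm:main} in the third. The fourth contains applications. For $p$ large with respect to $r$, none of the test groups of \cite{TV} is almost special (Example~\ref{ex:test}). For $p$ large with respect to $n$, the group scheme $\ZZ/p^n\ZZ\times\aalpha_p^{n-1}$ has essential dimension $n$ (Example~\ref{ex:ledet}). We also show that a direct factor of an almost special group scheme need not be almost special, and that one cannot always take $H=1$ in (c).

\section{The proof of Theorem~\ref{thm:luroth}}

Set $K=k(\PP)$ and $\fg=\Lie G$. Subfields of $K$ always contain $k$. If $E$ and $E'$ are subspaces, $EE'$ denotes the span of the products of their elements. If $M$ is a subfield and $q$ is a power of $p$, then $M^q$ is the field of $q$-th powers.

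For each finite-dimensional commutative $k$-algebra $R$, the group $G(R)$ acts on $K\otimes R$. A subspace $E\subseteq K$ is \emph{stable} if $E\otimes R$ is preserved by $G(R)$ for all such $R$, and we use the same word for spaces of rational differential forms. A subspace is stable if and only if it is stable under $G(k)$ and under all the infinitesimal subgroups of $G$. A field generated by stable subspaces is stable. A nonzero function or form is \emph{semi-invariant} if $G$ acts on it through a character.

A closed subscheme of $G$ that contains all the points with values in finite-dimensional algebras equals $G$. Hence, if $\Delta$ is an invariant effective divisor on $\PP$, the stable subspaces of $\HH^0(\PP,\cO(\Delta))$ and of $\HH^0(\PP,\Omega^n_{\PP}(\Delta))$ are exactly the subrepresentations. In particular they have complete stable flags.

The \emph{polar divisor} of a finite-dimensional subspace $E\subseteq K$ containing $1$ is the least divisor $\Delta$ with $E\subseteq\HH^0(\PP,\cO(\Delta))$.

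\begin{lemma}\label{lem:systems}
\leavevmode
\begin{enumerate}[\upshape (a)]
\item The polar divisor of a finite-dimensional stable subspace containing $1$ is invariant.
\item Every stable subfield of $K$ is generated by such a subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\cO(\Delta)$ is the reflexive hull of the $\cO_{\PP}$-submodule of $K$ generated by the subspace. The formation of this hull commutes with the base change from $k$ to $R$, so $G(R)$ preserves $\Delta_R$.

For (b), let $M$ be a stable subfield. Let $\Sigma$ be the space of homogeneous polynomials of some fixed degree, so large that $M$ is generated by ratios of elements of $\Sigma$. Let $\Lambda\subseteq M\otimes\Sigma$ be the space of $M$-linear relations among the elements of $\Sigma$. If $a/b\in M\smallsetminus k$, then $\Lambda\cap(M\otimes\langle a,b\rangle)$ is spanned by $1\otimes a-(a/b)\otimes b$. So $\Lambda$ is not defined over any proper subfield of $M$, and the ratios of its Pl\"ucker coordinates generate $M$.

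Let $\pi$ be a Pl\"ucker vector of $\Lambda$, and let $\Pi\subseteq\bigwedge\Sigma$ be the least subspace with $\pi\in M\otimes\Pi$. The diagonal action of $g\in G(k)$ preserves $\Lambda$. So it multiplies $\pi$ by some $\lambda_g\in M^*$, and preserves $\Pi$. Choose an eigenvector $\ell$ of $G(k)$ in the dual of $\Pi$, and scale $\pi$ so that $\ell(\pi)=1$. Then $\lambda_g\in k^*$ for all $g$. Thus the coordinates of $\pi$ span a $G(k)$-stable subspace that contains $1$ and generates $M$. Its polar divisor $\Delta_0$ is invariant under $G_{\mathrm{red}}$. For $e$ large, $G$ is generated by $G_{\mathrm{red}}$ and the kernel of $\fr^e$, so $p^e\Delta_0$ is invariant under $G$. The subspace $M\cap\HH^0(\PP,\cO(p^e\Delta_0))$ is as required.
\end{proof}

From now on $L\subseteq K$ is a stable subfield of transcendence degree $n\ge1$ such that
\begin{equation}\label{eq:trans}
\text{$\fg$ spans $\Der_k(L)$ over $L$.}
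\end{equation}
An element of $L$ killed by $\fg$ then lies in $L^p$. Moreover, every derivation of $L$ extends to $K$, so we may view $\Omega^n_L$ as a stable space of closed forms in $\Omega^n_K$.

By Lemma~\ref{lem:systems}, there is an invariant effective divisor $\Delta$ such that $L\cap\HH^0(\PP,\cO(\Delta))$ generates $L$. \emph{We fix one of least degree.} For $m\ge0$ define the stable spaces
\[
A_m=L\cap\HH^0(\PP,\cO(m\Delta)),\qquad
\Omega_m=\Omega^n_L\cap\HH^0(\PP,\Omega^n_{\PP}(m\Delta)).
\]
They increase with $m$, and satisfy $A_mA_{m'}\subseteq A_{m+m'}$ and $A_m\Omega_{m'}\subseteq\Omega_{m+m'}$. We will use three further facts about them.

First, since $A_1$ generates $L$, it contains a separating transcendence basis $\xi_1,\dots,\xi_n$ of $L$ over $k$. We have
\[
\eta:=d\xi_1\wedge\dots\wedge d\xi_n\in\Omega_{n+1}.
\]

Second, choose $n$ elements of $\fg$ that form a basis of $\Der_k(L)$. They are regular vector fields on $\PP$, so contraction with them is an $L$-linear isomorphism
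\begin{equation}\label{eq:iota}
\iota\colon\Omega^n_L\longrightarrow L\qquad\text{with}\qquad\iota(\Omega_m)\subseteq A_m .
\end{equation}

Third, let $\Car$ be the Cartier operator on closed forms (see \cite[Theorem~7.2]{Ka}). It is additive, satisfies $\Car(f^p\omega)=f\Car(\omega)$, and takes regular forms to regular forms. It is compatible with the inclusion $L\subseteq K$, and maps $\Omega^n_L$ onto itself. Multiplying by a power of a local equation of $\Delta$, we see that
\begin{equation}\label{eq:cartier}
\Car^e(\Omega_s)\subseteq\Omega_t\qquad\text{if } s\le p^et .
\end{equation}

\begin{definition}
Let $c\ge0$ be an integer. A subfield $M\subseteq L$ is \emph{$c$-small} if there exists $w\in L^*$ such that $wM\subseteq M^pA_c$.
\end{definition}

The field $k$ is $0$-small. The next Lemma, which is where the minimality of $\Delta$ enters, says that $L$ is not small. The three after it give ways of enlarging a small subfield.

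\begin{lemma}\label{lem:adjunction}
If $L$ is $c$-small, then $2c+n+2>p$.
\end{lemma}

\begin{proof}
Suppose that $2c+n+2\le p$. By hypothesis $A_c$ contains a basis $(b_i)$ of $L$ over $L^p$. For each $u\in A_1$ we have $b_ib_ju\eta\in\Omega_p$, hence $\Car(b_ib_ju\eta)\in\Omega_1$. Since $\Car\neq0$, this shows that $\Omega_1\ne0$. Choose a semi-invariant $\omega_0\in\Omega_1$, and set $E=\Omega_1/\omega_0\subseteq L$, the space of ratios $\omega/\omega_0$ with $\omega\in\Omega_1$. It is stable and contains $1$. Its polar divisor is invariant, and is contained in the divisor of zeros $\Delta'$ of $\omega_0$, viewed as a section of $\Omega^n_{\PP}(\Delta)$. Since $\Omega^n_{\PP}(j)$ has no nonzero sections for $j\le0$, we have $\deg\Delta'<\deg\Delta$. To reach a contradiction, it suffices to show that the field $L_0$ generated by $E$ is $L$.

Define $\tau\colon L\to L$ by $\Car(f\eta)=\tau(f)\omega_0$. It is additive and nonzero, and $\tau(f^pf')=f\tau(f')$. The matrix $(\tau(b_ib_j))$ is invertible: if $(v_j)$ is in its kernel, then $\tau$ vanishes on all the multiples of $\sum_j v_j^pb_j$, so this element is $0$ and all the $v_j$ vanish. Now take $u\in A_1$, and write $b_ju=\sum_lm_{lj}^pb_l$ with $m_{lj}\in L$. Then
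\[
\tau(b_ib_ju)=\sum_l\tau(b_ib_l)\,m_{lj}.
\]
All the values of $\tau$ in this formula lie in $E$, so $m_{lj}\in L_0$. Thus multiplication by $u$ is represented by a matrix with entries in $L_0^p$. The $p$-th power of this matrix is the scalar $u^p$. So $u^p\in L_0^p$, that is, $u\in L_0$. Hence $L_0=L$.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $M$ be a $c$-small subfield, let $\overline M$ be its algebraic closure in $L$, and set $t=\lfloor c/(p-1)\rfloor+n+1$. Then there exists $\theta\in L^*$ such that
\[
\theta\overline M\subseteq\overline M^{\,p}MA_t .
\]
In particular, if $c<p-1$ then $\overline M$ is $(c+n+1)$-small.
\end{lemma}

\begin{proof}
Let $w$ be as in the definition, and let $N$ be the separable closure of $M$ in $L$. Then $N=N^pM$, so $wN\subseteq N^pA_c$. Choose $q=p^e$ with $e\ge1$ and $\overline M^{\,q}\subseteq N$, and set $h=(q-1)/(p-1)$. Iterating the last inclusion $e$ times gives
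\[
w^hN\subseteq N^qA_{ch}.
\]
The monomials $\xi^I$ in $\xi_1,\dots,\xi_n$ with all exponents less than $q$ span $L$ over $L^q$, and $\Car^e\ne0$. So there is such a monomial for which $\omega=\Car^e(w^h\xi^I\eta)$ is nonzero. For every $z\in\overline M$ we have
\[
z\omega=\Car^e(z^qw^h\xi^I\eta)\in N\,\Car^e(\Omega_s),\qquad s=ch+n(q-1)+n+1 .
\]
The integer $ch$ is less than $q(\lfloor c/(p-1)\rfloor+1)$, so $s\le qt$. Set $\theta=\iota(\omega)$. From \eqref{eq:cartier} and \eqref{eq:iota} we get $\theta z\in NA_t=N^pMA_t$, which proves the first statement. The second follows on multiplying by $w$.
\end{proof}

\begin{lemma}\label{lem:unstable}
A $c$-small subfield $M$ that is not stable is properly contained in a $2c$-small subfield.
\end{lemma}

\begin{proof}
Let $w$ be as in the definition. Suppose first that $gM\not\subseteq M$ for some $g\in G(k)$. The compositum $N$ of $M$ and $gM$ equals $N^pM(gM)$, so $w\,g(w)N\subseteq N^pA_{2c}$, and we are done.

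Otherwise, let $\Gamma$ be a minimal infinitesimal subgroup of $G$ under which $M$ is not stable. Set $B=k[\Gamma]$, let $\fm$ be its maximal ideal, and let $\rho\colon L\to L\otimes B$ be the coaction. Choose a $k$-linear complement $M'$ of $M$ in $L$. The stabilizer $\Gamma'$ of $M$ in $\Gamma$ is the subgroup scheme defined by the least ideal $I\subseteq B$ such that
\[
\rho(M)\subseteq(M\otimes B)\oplus(M'\otimes I).
\]
Since $\Gamma$ is trigonalizable and nontrivial, it has a normal subgroup scheme of index $p$. By minimality this subgroup is contained in $\Gamma'$, so it equals $\Gamma'$. Hence $I=aB$, where $k[\Gamma/\Gamma']=k[a]/(a^p)\subseteq B$.

For $y\in M$ write $\rho(y)=\widetilde y+ar$, with $\widetilde y\in M\otimes B$ and $r\in M'\otimes B$. Since $a^p=0$, we have $\rho(M^p)\subseteq M\otimes B$. As $A_c$ is stable, this gives
\[
\rho(wM)\subseteq MA_c\otimes B .
\]
Since $I\ne a\fm$, we can choose $y$ so that the reduction $z\in M'$ of $r$ modulo $\fm$ is nonzero. The space $MA_c\otimes B$ is a module over $M\otimes B$ containing $\rho(w)\rho(y)^i$ for all $i$. So it also contains
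\[
\rho(w)\bigl(\rho(y)-\widetilde y\bigr)^j=a^j\rho(w)r^j .
\]
For $j<p$ we have $a^j\ne0$, so there is a linear form on $B$ that takes the value $1$ on $a^j$ and vanishes on $a^j\fm$. Applying it, we obtain
\[
wz^j\in MA_c\qquad\text{for }0\le j<p .
\]
The field $N=M(z)$ equals $\sum_{j<p}N^pMz^j$. Therefore $w^2N\subseteq N^p(wM)A_c\subseteq N^pA_{2c}$.
\end{proof}

\begin{lemma}\label{lem:relation}
Let $M$ be a stable $c$-small subfield, with $c<p-1$, and set $f=\trdeg(L/M)$. If $\dim_M(MA_m)>p^f$, then $M$ is properly contained in a $(c+m+n+1)$-small subfield that is algebraically closed in $L$.
\end{lemma}

\begin{proof}
Set $U=MA_m$. Since $[M:M^p]=p^{n-f}$, the dimension of $U$ over $M^p$ exceeds $p^n=[L:L^p]$. So the multiplication map
\[
L^p\otimes_{M^p}U\longrightarrow L
\]
has a nonzero kernel. The restricted Lie algebra $\fg$ acts $M^p$-linearly on $U$, and the map is equivariant. Since ${}_{\fr}G$ is trigonalizable, the kernel contains a common eigenvector of $\fg$. This vector lies in $L^p\otimes_{M^p}U_\chi$ for some eigenspace $U_\chi\subseteq U$, which must then have dimension at least $2$ over $M^p$. Take $a,b\in U_\chi$ independent over $M^p$. The ratio $a/b$ is killed by $\fg$, so $a/b=u^p$ with $u\in L\smallsetminus M$.

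Set $N=M(u^p)$. For $0\le j<p$ we have $b^{p-1}u^{pj}=a^jb^{p-1-j}\in MA_{(p-1)m}$. As at the end of the previous proof, it follows that $N$ is $(c+(p-1)m)$-small. Let $\overline N$ be the algebraic closure of $N$ in $L$. It contains $u$, so $\overline N^{\,p}N=\overline N^{\,p}M$. Lemma~\ref{lem:closure} now gives $\theta\in L^*$ with
\[
\theta\overline N\subseteq\overline N^{\,p}MA_{m+n+1}.
\]
Since $M$ is $c$-small, $\overline N$ is $(c+m+n+1)$-small.
\end{proof}

Now we bring in the hypothesis $p>2^{24n^2}$. Set
\[
\delta=(2^{n+3}n)^n .
\]
Then $\delta\le2^{4n^2}$, and therefore $p>12\delta^5$. The key step is the construction of an invariant fibration with fibers of bounded degree.

\begin{proposition}\label{prop:bounded}
There is a stable subfield $M\subseteq L$ with $f=\trdeg(L/M)\ge1$, such that
\[
[L:M(y_1,\dots,y_f)]\le\delta
\]
for every transcendence basis $y_1,\dots,y_f$ of $L$ over $M$ contained in $A_1$.
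\end{proposition}

\begin{proof}
Set $m=\lfloor p/2^{n+1}\rfloor-n-1$; the bound on $p$ gives $m\ge p/2^{n+2}\ge2\delta$. For $0\le r\le n$ set $c_r=(2^r-1)(m+n+1)$. Then
\[
c_{r+1}=2c_r+m+n+1,\qquad 2c_n+n+2\le p .
\]
Consider the subfields that are algebraically closed in $L$ and are $c_r$-small, where $r$ is their transcendence degree over $k$. The field $k$ is one of them. Let $M$ be one for which $r$ is maximal. By Lemma~\ref{lem:adjunction}, $f=n-r\ge1$.

If $M$ were not stable, Lemmas~\ref{lem:unstable} and~\ref{lem:closure} would give a strictly larger subfield that is algebraically closed in $L$ and $(2c_r+n+1)$-small. This contradicts the maximality of $r$, so $M$ is stable. In the same way, Lemma~\ref{lem:relation} shows that
\[
\dim_M(MA_m)\le p^f .
\]

Let $y=(y_1,\dots,y_f)$ be as in the statement, and suppose that $[L:M(y)]>\delta$. The $M(y)$-span of the products of $j$ elements of $A_1$ grows strictly with $j$ until it fills $L$, because $A_1$ contains $1$ and generates $L$. So $A_\delta$ contains $\delta+1$ elements that are independent over $M(y)$. Multiply them by the monomials in $y$ with all exponents at most $m/2f$. The products lie in $A_m$ and are independent over $M$. Hence
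\[
p^f\ge(\delta+1)\Bigl(\frac m{2f}\Bigr)^f\ge(\delta+1)\Bigl(\frac p{2^{n+3}n}\Bigr)^f>p^f,
\]
which is absurd.
\end{proof}

Next we split off one variable.

\begin{proposition}\label{prop:variable}
There are a stable subfield $L'\subseteq L$ of transcendence degree $n-1$, an element $x$ with $L=L'(x)$, a character $\chi$ of $G$, and a finite-dimensional stable subspace $E\subseteq L'$, such that
\begin{equation}\label{eq:affine}
gx-\chi(g)x\in E\otimes R\qquad\text{for all $R$ and all $g\in G(R)$.}
\end{equation}
\end{proposition}

\begin{proof}
Take $M$ as in Proposition~\ref{prop:bounded}, and a basis $1=u_0,u_1,\dots$ of $A_1$ adapted to a complete stable flag. The $u_j$ that are transcendental over $M(u_0,\dots,u_{j-1})$ form a transcendence basis $y_1,\dots,y_f$ of $L$ over $M$. Let $y_f=u_i$ be the last one. The field $L_0=M(u_0,\dots,u_{i-1})$ is stable. Let $L'$ be its algebraic closure in $L$. We have
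\[
[L':L_0]=[L'(u_i):L_0(u_i)]\le\delta<p,
\]
so $L'$ is separable over $L_0$. An action of an infinitesimal group extends uniquely to a separable algebraic extension, and $L'$ is clearly stable under $G(k)$. So $L'$ is stable.

The field $L$ is a function field in one variable over $L'$. For $u\in L\smallsetminus L'$ set $\deg u=[L:L'(u)]$, and for $u\in L'$ set $\deg u=0$. This is the degree of the divisor of poles of $u$ on the corresponding curve, so it is subadditive. If $u\in A_1\smallsetminus L'$, then $y_1,\dots,y_{f-1},u$ is a transcendence basis of $L$ over $M$; hence $\deg u\le\delta$.

Call $x\in L\smallsetminus L'$ \emph{affine} if it satisfies \eqref{eq:affine} for some $\chi$ and $E$. The element $u_i$ is affine, and so is any semi-invariant outside $L'$. We need an affine element that generates $L$ over $L'$. Suppose that there is none. We claim the following.
\begin{itemize}
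\item[($*$)] If $x$ is affine and $\deg x<p$, there is a semi-invariant $v\in L\smallsetminus L'(x)$ with $\deg v\le\delta(1+\deg x)$.
\end{itemize}
Indeed, $L'(x)$ is stable, so the trace $\Tr\colon L\to L'(x)$ is equivariant. Let $u_j$ be the first element of our basis outside $L'(x)$. Then $u_j$ is semi-invariant modulo $L'(x)$, and therefore
\[
v=u_j-\frac{\Tr u_j}{\deg x}
\]
is semi-invariant. The irreducible relation between $x$ and $u_j$ over $L'$ has degree at most $\deg u_j\le\delta$ in $x$. So $\Tr u_j$ is a rational function of $x$ of degree at most $\delta$, and $\deg v\le\delta+\delta\deg x$. This proves ($*$).

Applying ($*$) to $u_i$, we see that $L\smallsetminus L'$ contains semi-invariants. Let $z$ be one of least degree; then $\deg z\le2\delta^2$. Applying ($*$) to $z$, we get a semi-invariant $v\notin L'(z)$ with $\deg v\le3\delta^3$.

By \eqref{eq:trans}, the kernel of $L'\otimes\fg\to\Der_k(L')$ spans $\Der_{L'}(L)$ over $L$. So some $D\in L'\otimes\fg$ acts on $L$ as a nonzero $L'$-derivation. We have $Dz=\lambda z$ and $Dv=\mu v$ with $\lambda,\mu\in L'$. Here $\lambda\ne0$, since $L$ is separable over $L'(z)$. Let
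\[
\sum c_{\alpha\beta}\,z^\alpha v^\beta=0
\]
be the irreducible relation between $z$ and $v$ over $L'$. It has at least two terms, and its exponents satisfy $\alpha\le3\delta^3$ and $\beta\le2\delta^2$. Applying $D$ gives a relation with no new monomials, which must be a scalar multiple of the first. So $\alpha\lambda+\beta\mu$ is the same for all the exponents $(\alpha,\beta)$ that occur. It follows that the determinant of any two differences of such exponents is divisible by $p$. Its absolute value is at most $12\delta^5<p$, so it is zero.

Thus the exponents lie on a line, and there are coprime integers $a$ and $b$ such that $s=z^av^b$ is algebraic over $L'$. So $s\in L'$. Choose integers $a'$ and $b'$ with $ab'-a'b=1$. Then $t=z^{a'}v^{b'}$ is semi-invariant, and
\[
z=s^{b'}t^{-b},\qquad v=s^{-a'}t^a .
\]
In particular $t\notin L'$ and $\deg z=|b|\deg t$. The minimality of $\deg z$ forces $|b|=1$. But then $v\in L'(z)$, a contradiction.
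\end{proof}

We can now prove Theorem~\ref{thm:luroth}. By Lemma~\ref{lem:systems}(a), every finite-dimensional stable subspace of $K$ is a representation of $G$. We show by induction on $n$ that a stable subfield $L$ satisfying \eqref{eq:trans} has the form $k(x_1,\dots,x_n)$, where $k[x_1,\dots,x_n]$ is a union of finite-dimensional stable subspaces and the resulting action on $\Aff^n$ is triangular. Applied to $L=k(X)$, this is the theorem. The case $n=0$ is trivial.

Take $L'$, $x$, $\chi$ and $E$ as in Proposition~\ref{prop:variable}. Every derivation of $L'$ extends to $L=L'(x)$, so $L'$ satisfies \eqref{eq:trans}. By induction $L'$ is the fraction field of a ring $Q=k[x_1,\dots,x_{n-1}]$ with the stated properties. The elements $h\in Q$ with $hE\subseteq Q$ form a nonzero stable ideal. So we can choose such an $h$ that is semi-invariant, with character $\psi$ say. Set $x_n=hx$. Then
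\[
gx_n-\psi(g)\chi(g)x_n\in hE\otimes R\subseteq Q\otimes R
\]
for all $g\in G(R)$. Hence $kx_n+hE$ is a finite-dimensional stable subspace, and $Q[x_n]$ has the required properties. \qed

\section{The proof of Theorem~\ref{thm:main}}

For the commutative case we use Dieudonn\'e theory (\cite[V, \S1, 4.3]{DG}). Let $\DD$ be the Dieudonn\'e ring of $k$. There is an exact antiequivalence $\MM$ between commutative unipotent group schemes and finitely generated left $\DD$-modules killed by a power of $\ver$, and $\MM(\ga)=\DD/\DD\ver$.

\begin{lemma}\label{lem:embed}
Suppose that a commutative group scheme $G$ has a filtration of length $s$ whose successive quotients are subgroup schemes of $\ga$. Then $G$ embeds in a smooth connected commutative unipotent group of dimension $s$.
\end{lemma}

\begin{proof}
We use induction on $s$. Let $N\subseteq G$ be the first step of the filtration, and embed $G/N$ in a group $U'$ of dimension $s-1$ as in the statement. The module $\MM(N)$ is a quotient of $\DD/\DD\ver$. So $\MM(G)$ is generated by $\MM(G/N)$ and one element $e$ with $\ver e\in\MM(G/N)$. Lift $\ver e$ to an element $e'\in\MM(U')$. The module
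\[
\bigl(\MM(U')\oplus\DD\bigr)/\DD\cdot(e',-\ver)
\]
surjects onto $\MM(G)$. It is an extension of $\DD/\DD\ver$ by $\MM(U')$, because $\ver$ is not a zero divisor in $\DD$. So it corresponds to an extension of $U'$ by $\ga$ that contains $G$.
\end{proof}

Now we go through the implications. Only the first uses the hypothesis on $p$.

\smallskip

(a) $\Rightarrow$ (b). Embed $G$ in $\mathrm{GL}_N$, and let $\PP$ be the projective completion of the space of $N\times N$ matrices. The generic fiber of the torsor $\mathrm{GL}_N\to G\backslash\mathrm{GL}_N$ descends to a subfield of transcendence degree at most $d-\dim G$. The descended torsor is integral, since it becomes so after a field extension. Spreading it out, we get a variety $X$ of dimension at most $d$ that is the total space of a $G$-torsor, and a dominant equivariant rational map $\PP\dashrightarrow X$. Since the action on $X$ is free, $\Lie G$ injects into the tangent space at each closed point. Hence $\dim X=d$, and $\Lie G$ spans the tangent space at a general point. Theorem~\ref{thm:luroth} gives (b).

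\smallskip

(b) $\Rightarrow$ (c). Give the variables positive weights, chosen so that each $c_i$ has weighted degree at most the weight of $x_i$. Let $S$ be the group of all the automorphisms $x_i\mapsto t_ix_i+f_i(x_1,\dots,x_{i-1})$ in which $t_i$ is an invertible scalar and $f_i$ obeys the same degree bound. It is smooth, connected and solvable. It contains the translations, so $\Aff^d$ is a homogeneous space under $S$. The homomorphism $G\to S$ has trivial kernel, so it is a closed embedding.

\smallskip

(c) $\Rightarrow$ (a). Let $X^\circ\subseteq X=S/H$ be a dense invariant open subset that is a $G$-torsor over a variety $Y$. Let $T$ be a $G$-torsor over an extension $k'$ of $k$. The group $S$ is a successive extension of copies of $\ga$ and $\gm$, so the induced $S$-torsor is trivial. Hence there is an equivariant morphism $\varphi\colon T\to S$. Fix a geometric point $t_0$ of $T$. Since $X(k)$ stays dense after any extension of $k$, there is $x\in X(k)$ with $\varphi(t_0)x\in X^\circ$. Then $t\mapsto\varphi(t)x$ is an equivariant morphism $T\to X^\circ$. So $T$ is the pullback of $X^\circ\to Y$ along a point of $Y(k')$, and descends to a residue field of $Y$. Thus $\ed_kG\le\dim Y=d-\dim G$, and \eqref{eq:TV} gives equality.

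\smallskip

(d) $\Rightarrow$ (c). Take $H=1$.

\smallskip

(b) $\Rightarrow$ (d), for $G$ commutative. Recall that a commutative group scheme over $k$ is canonically the product of a unipotent and a diagonalizable one (\cite[IV, \S3, 1.1]{DG}). Choose a point of $\Aff^d(k)$ with trivial stabilizer, and let $G_i$ be the stabilizer of its projection to $\Aff^i$. We obtain a filtration
\[
G=G_0\supseteq G_1\supseteq\dots\supseteq G_d=1 .
\]
The group $G_{i-1}$ acts on a fiber of $\Aff^i\to\Aff^{i-1}$ through a commutative subgroup scheme $\Gamma$ of $\ga\rtimes\gm$, and $G_{i-1}/G_i$ is a quotient of $\Gamma$. The unipotent part of $\Gamma$ lies in $\ga$. The diagonalizable part embeds in $\gm$, and acts on the unipotent part by scalar multiplication. Since the two parts commute, one of them is trivial. Hence $\Gamma$, and with it $G_{i-1}/G_i$, is isomorphic to a subgroup scheme of $\ga$ or of $\gm$.

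Suppose that the first case occurs $s$ times and the second $d-s$ times. By Lemma~\ref{lem:embed}, the unipotent part of $G$ embeds in a smooth connected commutative group of dimension $s$. The character group of the diagonalizable part is generated by $d-s$ elements, so this part embeds in $\gm^{d-s}$. This gives (d). \qed

\section{Some computations of essential dimension}

Recall that a finite subgroup scheme of a smooth connected solvable group of dimension $n$ has essential dimension at most $n$; this follows from the proof that (c) implies (a). So Theorem~\ref{thm:main} determines the essential dimension of a finite commutative group scheme whenever it embeds in a smooth connected commutative group of dimension at most $\dim_k\Lie G+1$. The simplest obstruction to (d) is the following.

\begin{corollary}\label{cor:V}
Let $G$ be a commutative unipotent group scheme, set $d=\dim_k\Lie G$, and assume that $p>2^{24d^2}$. If $\ver^d\ne0$ on $G$, then $G$ is not almost special.
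\end{corollary}

\begin{proof}
A smooth connected commutative unipotent group of dimension at most $d$ is a successive extension of at most $d$ copies of $\ga$, so it is killed by $\ver^d$.
\end{proof}

\begin{example}\label{ex:test}
For $m>0$ and $0<r<n$, let $G_{r,m,n}$ be the kernel of $\fr^m+\ver^r$ on $\W_n$. These are the test groups of \cite[Example~4.8]{TV}. The Lie algebra of $G_{r,m,n}$ has dimension $r$. The first coordinate maps $G_{r,m,n}$ onto $\aalpha_{p^m}$, so $\ver^{n-1}$ is nonzero on it. Hence, for $p>2^{24r^2}$ and all $m$ and $n$,
\[
r+1\le\ed_kG_{r,m,n}\le n .
\]
In particular $\ed_kG_{r,m,r+1}=r+1$. For $r=1$ this follows from \cite{Fa} in every characteristic.
\end{example}

\begin{example}\label{ex:ledet}
The subring $k[x_0,x_1^p,\dots,x_{n-1}^{p^{n-1}}]$ of the coordinate ring of $\W_n$ is a Hopf subalgebra. It defines a smooth connected group $U$ of dimension $n$, which contains $\ZZ/p^n\ZZ$. In the coordinates $y_j=x_j^{p^j}$ the carry terms of the addition law are $p$-th powers, so ${}_{\fr}U=\aalpha_p^n$. Therefore $\ZZ/p^n\ZZ\times\aalpha_p^c$ is almost special for $c\ge n$. By Corollary~\ref{cor:V}, it is not almost special if $c<n$ and $p>2^{24c^2}$. In particular,
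\[
\ed_k\bigl(\ZZ/p^n\ZZ\times\aalpha_p^{n-1}\bigr)=n\qquad\text{for }p>2^{24(n-1)^2}.
\]
This equality is predicted by Ledet's conjecture, but does not imply it.
\end{example}

\begin{example}
Condition (d) is much stronger than the vanishing of $\ver^d$. The group scheme $G_{1,1,2}$ is the $p$-torsion of a supersingular elliptic curve. The product $G=G_{1,1,2}\times\aalpha_p^c$ is killed by $\ver^2$, and has $d=c+1$. We claim that it never satisfies (d).

Suppose that $G\subseteq U$ as in (d). Then ${}_{\fr}U={}_{\fr}G=\aalpha_p^{c+1}$. So $U$ is unipotent, and $N=\MM(U)$ satisfies $\ver N\subseteq\fr N$. The module $\MM(G_{1,1,2})$ is a quotient of $N$, and in it the kernels of $\fr$ and of $\ver$ both consist exactly of the elements that are not generators. Hence, if $x\in N$ maps to a generator, then $\ver x=\fr x_1$ for some $x_1$ that again maps to a generator. Iterating, we find $\ver^jx=\fr^jx_j$ with $x_j\ne0$ for all $j$. This is impossible, since $\ver$ is nilpotent on $N$, while $\fr$ is injective because $U$ is smooth.

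As $G\subseteq\W_2\times\ga^c$, we conclude that $\ed_kG=c+2$ for $p>2^{24(c+1)^2}$.
\end{example}

The last two examples hold in every characteristic.

\begin{example}
The subgroups $G_{1,1,n+1}$ and ${}_{\fr}\W_{n+1}$ of $\W_{n+1}$ intersect in the copy of $\aalpha_p$ lying in the last coordinate. Their quotients by it are $G_{1,1,n}$ and ${}_{\fr}\W_n$. So $G_{1,1,n}\times{}_{\fr}\W_n$ embeds in the smooth group $\W_{n+1}/\aalpha_p$, and
\[
\ed_k(G_{1,1,n}\times{}_{\fr}\W_n)=n+1=\dim_k\Lie(G_{1,1,n}\times{}_{\fr}\W_n).
\]
For $n\ge2$, however, $G_{1,1,n}$ is not almost special, by \cite{Fa}. Thus the property does not pass to direct factors.
\end{example}

\begin{example}
Let $G$ be the group scheme of the automorphisms
\[
(x,y)\longmapsto(x+b,\;y+a+a^px),\qquad a\in\aalpha_{p^2},\ b\in\aalpha_p,
\]
of $\Aff^2$. Its law is $(a,b)(a',b')=(a+a'+a^pb',\,b+b')$, so it is not commutative, and its largest commutative quotient is $\aalpha_p^2$. The action is free and triangular, and $\dim_k\Lie G=2$. Hence $G$ is almost special.

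Suppose that $G$ lies in a smooth connected group $S$ of dimension $2$. Then $S$ has the same Lie algebra as $G$, so it is unipotent, and is a central extension of $\ga$ by $\ga$. The image of $G$ in the quotient $\ga$ lies in $\aalpha_p$. The commutator of $S$ is given by an alternating biadditive polynomial on $\ga\times\ga$. Such a polynomial has no bilinear term, so it vanishes on $\aalpha_p\times\aalpha_p$. Then $G$ would be commutative. So the subgroup $H$ in Theorem~\ref{thm:main}(c) cannot be omitted.
\end{example}

\end{document}
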